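\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
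\DeclareMathOperator{\im}{Im}

\title{\bf ALGEBRAIC \boldmath$K$-THEORY OF SMALL OPERATOR IDEALS
AND THE SECOND CHERN NUMBER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hermitian-Yang-Mills metrics are used to show that the comparison map
$K_{-4}(\I)\to\Z$ from the algebraic to the topological $K$-theory of an operator
ideal $\I$ is non-zero if and only if $\I$ contains $\diag(e^{-\sqrt j})$. The ideal
defined by the Fredholm module of the standard quantum sphere carries a Bott class in
degree $-2$ and in no lower degree. More generally, the decay of singular values bounds
the Deligne weight of the index of an algebraic family of idempotents over any smooth
affine variety.
\end{abstract}

\section*{Introduction}

This paper asks how fast singular values may decay if algebraic $K_0$ is still to detect
a given Chern number. The question is suggested by Hajac's computation \cite{H} of the
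Chern numbers of quantum Hopf line bundles. It rests on a Fredholm module whose
commutators have geometrically decaying singular values, far smaller than summability
requires. Let $\G_\alpha$ be the operator ideal generated by
$\diag(\exp(-j^{1/\alpha}))$. Then $\G_1$ is the ideal of the quantum sphere, and $\G_2$
is its tensor square. For any operator ideal $\I$, pairing idempotent Laurent polynomials
with the fundamental class of the $2n$-torus gives the comparison map
$c_n:K_{-2n}(\I)\to\Z$ to topological $K$-theory. Our main result is that
\[
c_2\neq0\quad\Longleftrightarrow\quad c_2\text{ is onto}
\quad\Longleftrightarrow\quad\G_2\subseteq\I .
\]
Moreover, all $c_n$ with $n\geq2$ vanish unless $\G_2\subseteq\I$, whereas $c_1$ is
already onto for~$\G_1$. These thresholds have a Hodge-theoretic explanation. On any
smooth affine variety, and for $n\leq2$, a Chern character $\ch_n$ of weight $2n+k$ can
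arise over $\I$ only if $\G_{k/2}\subseteq\I$. We do not determine the exact threshold
for $c_n$ when $n\geq3$. There we prove that containing $\G_2$ is necessary and
containing $\G_n$ is sufficient.

Section~1 sets up the comparison map, reduces it to finite holomorphic idempotents, and
states the known results we use. Section~2 contains the key estimate: the second Chern
character of a holomorphic $N\times N$ idempotent is bounded \emph{linearly} in $N$,
while the B\'ezout-type argument gives~$N^2$. In Section~3 we deduce the bound on
weights, construct the Bott classes and prove the main theorem. We end with a sharp
bound on the second Chern number of an almost idempotent Laurent polynomial.

For every operator ideal one has $K_0(\I)=\Z$ and $K_{-1}(\I)=0$ \cite{W,CT}. The lower
groups were determined, in the course of the work on Karoubi's conjecture, for the
compact operators, the Schatten ideals and, most generally, the sub-harmonic ideals
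\cite{SW,W,CuT,CT}. In all these cases they are 2-periodic, and the ideal contains an
operator with power-law decay. At the other extreme, exact idempotent Laurent polynomials
of finite size have no Chern numbers, a fact familiar in band theory \cite{CMST,R,BK}.
Our results concern the range in between. The first Chern number is accessible to
classical potential theory and serves here as preparation for the second. The study of
Chern classes through growth at infinity goes back to Cornalba and Griffiths~\cite{CG}.
Throughout we work over $\C$, tensor products of algebras are algebraic, and $C,c$ denote
positive constants independent of the parameter $t$ and of the matrix size~$N$.

\section{Preliminaries}

An \emph{operator ideal} is a non-zero proper two-sided ideal $\I$ in the algebra $\B$ of
bounded operators on a separable infinite-dimensional Hilbert space. It is $*$-closed and
lies in the ideal $\K$ of compact operators. Let $s_1(h)\geq s_2(h)\geq\dots$ be the
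singular values of $h\in\K$. By Calkin's theorem, if $h\in\I$ and
$s_j(g)\leq Cs_{\lceil j/M\rceil}(h)$ for some $M$ and all large $j$, then $g\in\I$. Thus
$\I$ makes sense on every separable Hilbert space.

\begin{definition}
For $h\in\K$ put $N_h(t)=\#\{j\mid s_j(h)\geq e^{-t}\}$. For $\alpha>0$ let $\G_\alpha$
be the set of all $h\in\K$ with $N_h(t)=O(t^\alpha)$ as $t\to\infty$.
\end{definition}

The condition means that $s_j(h)\leq C\exp(-cj^{1/\alpha})$, so $\G_\alpha$ is the ideal
of the Introduction. For contractions, $N_{g\otimes h}\leq N_gN_h$. Hence
$\G_\alpha\otimes\G_\beta\subseteq\G_{\alpha+\beta}$. The Fredholm module of the standard
quantum sphere \cite{MNW,H}, with $0<q<1$, is a pair of representations. The generator
$\zeta$ acts by $\diag(q^{2j})$ in one and by zero in the other, and the differences of
the two representations generate~$\G_1$.

\begin{lemma}\label{liminf}
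If $\G_\alpha\not\subseteq\I$, then $\liminf_{t\to\infty}N_h(t)/t^\alpha=0$ for every
$h\in\I$.
\end{lemma}
\begin{proof}
Otherwise $s_j(h)\geq\exp(-(j/c)^{1/\alpha})$ for large $j$. For $M\geq2/c$ and large $j$
this gives $\exp(-j^{1/\alpha})\leq s_{\lceil j/M\rceil}(h)$, so that
$\G_\alpha\subseteq\I$.
\end{proof}

Let $X$ be a smooth connected affine variety with coordinate ring $\OO(X)$. For compact
$Y\subset X$, the homomorphism $\OO(X)\otimes\I\to C(Y,\K)$ induces a map of $K_0$ into
$K^0(Y)$. Since $X$ retracts onto a finite complex, we obtain the \emph{index}
\[
\ind:K_0(\OO(X)\otimes\I)\longrightarrow K^0(X).
\]
For $X=(\C^\times)^m$ the algebra is $\I[\Z^m]$. Bass's group $K_{-m}(\I)$ is the
quotient of $K_0(\I[\Z^m])$ by the classes coming from the $2m$ subalgebras in which one
variable occurs with exponents of one sign only. The index of such a class extends from
the unit torus $\TT^m$ to a solid torus. Therefore the following makes sense.

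\begin{definition}
The \emph{comparison map} $c_n:K_{-2n}(\I)\to\Z$ sends the class of
$x\in K_0(\I[\Z^{2n}])$ to $\int_{\TT^{2n}}\ch_n(\ind x)$. A \emph{Bott class} is an
element on which $c_n$ takes the value~$1$.
\end{definition}

Up to sign, $c_n$ is the usual map $K_{-2n}(\I)\to K^{\rm top}_{-2n}(\K)=\Z$. Next we
replace operators by finite matrices. If $\|y^2-y\|\leq1/8$, then
\begin{equation}\label{pi}
\pi(y)=\tfrac12+(y-\tfrac12)\bigl(1+4(y^2-y)\bigr)^{-1/2}
\end{equation}
is an idempotent of norm at most $2\|y\|+2$. It depends holomorphically on $y$, and it
equals $y$ when $y^2=y$.

\begin{lemma}\label{trunc}
Let $x\in K_0(\OO(X)\otimes\I)$. There are $h\in\I$ and finitely many $f_a\in\OO(X)$ with
the following property. For all large $t$, the set $U_t=\{\sum_a|f_a|<e^{t/4}\}$ carries
a holomorphic idempotent matrix $p$ of size $N=N_h(t)$ such that $\|p\|\leq e^t$ and, over
compact subsets of $U_t$, the class $\ind x$ is the image of $p$ minus a trivial bundle.
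\end{lemma}
\begin{proof}
Absorbing matrices into the Hilbert space, write $x=[y]-[P]$. Here $P$ is a constant
orthogonal projection, and $y=P+\sum_af_ay_a$ is an idempotent with $y_a\in\I$,
$\|y_a\|\leq1$. Put
\[
J=2P-1,\qquad g=\sum_a(y_a^*y_a+y_ay_a^*),\qquad h=(g+JgJ)^{1/2}.
\]
Then $h$ commutes with $P$. It lies in $\I$, being the absolute value of a column with
entries in~$\I$. Let $Q$ be its spectral projection for $[e^{-t},\infty)$, which has
rank~$N$. As $y_a^*y_a$ and $y_ay_a^*$ are at most $h^2$, we have
$\|y_a-Qy_aQ\|\leq2e^{-t}$.

On $U_t$, the operator $y'=QyQ\oplus P(1-Q)$ therefore satisfies
$\|y-y'\|\leq2e^{-3t/4}$, while $\|y\|\leq1+e^{t/4}$. So every operator on the segment
from $y$ to $y'$ is idempotent up to $O(e^{-t/2})$. Applying $\pi$ gives a homotopy of
idempotents, all congruent to $P$ modulo $\K$, from $y$ to $\pi(QyQ)\oplus P(1-Q)$. Take
$p=\pi(QyQ)$.
\end{proof}

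We now recall what we need about Hermitian-Yang-Mills metrics. On a K\"ahler manifold of
dimension $m\geq2$ with K\"ahler form $\omega$, call a metric on a holomorphic bundle
\emph{HYM} if its Chern curvature satisfies $F\wedge\omega^{m-1}=0$. We write $|F|$ for
the Hilbert-Schmidt norm, which is not normalised by the rank. For an HYM metric,
\begin{equation}\label{hr}
|F|^2\,\omega^m=m(m-1)\Tr(F\wedge F)\wedge\omega^{m-2},
\end{equation}
and the squared norm of a holomorphic section is subharmonic. Donaldson
\cite[Theorem~1]{D92} proved that, over a compact connected K\"ahler manifold with
non-empty smooth boundary, every holomorphic bundle has an HYM metric with any prescribed
smooth boundary values.

The next lemma is the small energy estimate of Uhlenbeck and Nakajima \cite{N}. We repeat
the standard proof because independence of the rank is essential for us.

\begin{lemma}\label{small}
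There are $\epsilon_0,C>0$, depending only on $m$, such that every HYM metric over the
Euclidean unit ball of $\C^m$ with $\epsilon:=\int|F|^2\leq\epsilon_0$ satisfies
$|F(0)|^2\leq C\epsilon$.
\end{lemma}
\begin{proof}
Put $u=|F|^2$. The connection is Yang-Mills. The Bochner formula and the inequality
$|[A,B]|\leq2|A||B|$ give $\Delta u\geq-Cu^{3/2}$, with $C$ depending only on~$m$. By
\cite{P}, the quantity $r^{4-2m}\int_{B_r(z)}u$ increases with~$r$.

Let $z$ maximise $(\frac12-|z|)^4u(z)$ on $\{|z|\leq\frac12\}$. We may assume that the
maximum is positive. Put $\lambda=u(z)$, $r_0=\frac12(\frac12-|z|)$ and
$r=\min(r_0,\lambda^{-1/4})$. On $B_r(z)$ we have $u\leq16\lambda$, whence
$\Delta u\geq-Cr^{-2}u$. The mean value inequality and monotonicity yield
\[
\lambda r^4\leq Cr^{4-2m}\int_{B_r(z)}u\leq C\epsilon .
\]
If $C\epsilon<1$, this forces $r=r_0$, and then $u(0)\leq256\lambda r_0^4\leq256C\epsilon$.
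\end{proof}

Finally, recall Deligne's weight filtration $W$ \cite{De}. Write $X=\bar X\setminus D$,
where $\bar X$ is smooth and projective of dimension $m$, and $D=\bigcup_iD_i$ has simple
normal crossings. For $I=\{i_1<\dots<i_l\}$ put $D_I=\bigcap_{i\in I}D_i$, with
$D_\emptyset=\bar X$. The cohomology $H_c^*(X)$ is computed by the following complex. An
$r$-cochain $\psi$ assigns to each $I$ the germ $\psi_I$ along $D_I$ of a smooth
$(r-l)$-form on $\bar X$, and
\begin{equation}\label{cech}
(\delta\psi)_I=(-1)^ld\psi_I+\sum_{a=1}^l(-1)^{a-1}\psi_{I\setminus\{i_a\}}.
\end{equation}
A compactly supported form on $X$ is a cochain concentrated in $I=\emptyset$. The space
$W_{r-k}H^r_c(X)$ consists of the classes of cocycles with $\psi_I=0$ for $|I|<k$. For
$r=2m-2n$, its annihilator under Poincar\'e duality is $W_{2n+k-1}H^{2n}(X)$.

\section{Chern character of holomorphic idempotents}

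In this section $\Omega$ is a compact domain with smooth boundary in a K\"ahler manifold
of dimension $m\geq2$, and every component of $\Omega$ has non-empty boundary. We are
given $\kappa>0$ and smooth functions $\chi_1,\dots,\chi_m:\Omega\to[0,1]$, vanishing
near the boundary, such that
\begin{equation}\label{cut}
\chi_{j+1}=1\text{ on the support of }\chi_j,\qquad\ddb\chi_j\leq\kappa\omega .
\end{equation}
Let $p$ be a holomorphic $N\times N$ idempotent near $\Omega$ with $\|p\|\leq e^t$, where
$t\geq1$. Denote its image by $E$ and its kernel by~$E'$. The orthogonal sum of the
standard metrics on $E$ and $E'$ is the metric $K=p^*p+(1-p)^*(1-p)$ on the trivial
bundle $\C^N=E\oplus E'$. It satisfies
\begin{equation}\label{K}
e^{-4t}\leq\tfrac12\leq K\leq5e^{2t}\leq e^{4t}.
\end{equation}

The curvature of $K$ can be exponentially large. We replace $K$ by the HYM metric with
the same boundary values, and exploit the triviality of $E\oplus E'$. The transgression
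formula in the proof comes from \cite{BC,D85}, and the identity for $\Tr s^2$ is familiar
from \cite{UY}. Combining them gives a bound that is linear in~$N$.

\begin{theorem}\label{energy}
The bundle $E$ has an HYM metric over $\Omega$ whose curvature satisfies
\[
\int_\Omega\chi_1|F_E|^2\,\omega^m\leq16\,m(m-1)\,(\kappa t)^2N\int_\Omega\omega^m .
\]
\end{theorem}
\begin{proof}
Give $E$ and $E'$ the HYM metrics that are standard on the boundary. Their orthogonal sum
is an HYM metric $H$ on $\C^N$, equal to $K$ on the boundary. Apply the maximum principle
to the constant sections of $\C^N$ and of its dual. By (\ref{K}), this gives
$e^{-4t}\leq H\leq e^{4t}$. Thus $s=\log H$ satisfies
\begin{equation}\label{s}
0\leq\Tr s^2\leq16t^2N .
\end{equation}

For $0\leq u\leq1$, the metric $e^{us}$ has connection form and curvature
\[
\theta_u=e^{-us}\partial e^{us}=\int_0^ue^{-vs}(\partial s)e^{vs}\,dv,\qquad
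F_u=\db\theta_u .
\]
Put $\alpha_v=e^{-vs/2}(\partial s)e^{vs/2}$ and
\[
\gamma_u=i\Tr(\theta_u\wedge\db s)=\int_0^ui\Tr(\alpha_v\wedge\alpha_v^*)\,dv .
\]
The integrand is a semipositive $(1,1)$-form, so $0\leq\gamma_u\leq\gamma_1$. Since
$\Tr(s\theta_u)=\frac u2\partial\Tr s^2$, the Leibniz rule gives
\begin{equation}\label{one}
i\Tr(sF_u)=\gamma_u-\tfrac u2\,\ddb\Tr s^2 .
\end{equation}
We also have $\frac d{du}\theta_u=\partial s+[\theta_u,s]$. The Bianchi identity and
(\ref{one}) therefore yield
\[
\frac d{du}\Tr(F_u\wedge F_u)=2\,\db\partial\Tr(sF_u)=2\,\ddb\gamma_u .
\]
As $F_0=0$, the curvature $F=F_1$ of $H$ satisfies
\begin{equation}\label{two}
\Tr(F\wedge F)=2\,\ddb\gamma,\qquad0\leq\gamma:=\int_0^1\gamma_u\,du\leq\gamma_1 .
\end{equation}
On the other hand, the HYM equation and (\ref{one}) at $u=1$ show that
\begin{equation}\label{three}
2\gamma_1\wedge\omega^{m-1}=\ddb\Tr s^2\wedge\omega^{m-1}.
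\end{equation}
Now we integrate by parts, first in (\ref{two}) and then in (\ref{three}), and use
(\ref{cut}) each time:
\begin{align*}
\int\chi_1\Tr(F\wedge F)\wedge\omega^{m-2}
&=2\int\ddb\chi_1\wedge\gamma\wedge\omega^{m-2}\\
&\leq2\kappa\int\chi_2\,\gamma_1\wedge\omega^{m-1}\\
&=\kappa\int\Tr s^2\;\ddb\chi_2\wedge\omega^{m-1}\\
&\leq\kappa^2\int\Tr s^2\;\omega^m .
\end{align*}
The theorem follows from (\ref{hr}), (\ref{s}) and $|F|^2=|F_E|^2+|F_{E'}|^2$.
\end{proof}

Since $|\ch_2(E)|\leq C|F_E|^2$, the theorem bounds the mass of the second Chern
character form. For the other components we use the classical argument of Chern, Levine
and Nirenberg~\cite{CLN}.

\begin{prop}\label{bezout}
For $1\leq n\leq m$, the Chern character form of the standard metric on $E$ satisfies
$\int\chi_1|\ch_n(E)|\,\omega^m\leq C(\kappa tN)^n\int_\Omega\omega^m$, where $C$ depends
only on~$m$.
\end{prop}
\begin{proof}
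The Schur forms $s_\lambda$ of $E^*$ are positive. Indeed, they are pulled back from the
Grassmannian, where they are the averages of the translates of Schubert cycles. The form
$\ch_1(E^*)^n$ is a sum of all $s_\lambda$ with $|\lambda|=n$, with coefficients at
least~$1$. The form $\ch_n(E)$ is a combination of the same $s_\lambda$ with coefficients
of modulus at most~$1$. Hence
$|\ch_n(E)|\,\omega^m\leq C\ch_1(E^*)^n\wedge\omega^{m-n}$.

Put $v=\log\det K+4tN$. Then $0\leq v\leq8tN$, and
$\ddb v=2\pi(\ch_1(E^*)+\ch_1(E'^*))$, with both summands semipositive. So it suffices to
bound $\int\chi_1(\ddb v)^n\wedge\omega^{m-n}$. Set $\chi_{m+1}=1$. Integration by parts
gives
\[
\int\chi_j(\ddb v)^l\wedge\omega^{m-l}\leq
8\kappa tN\int\chi_{j+1}(\ddb v)^{l-1}\wedge\omega^{m-l+1},
\]
and we apply this $n$ times.
\end{proof}

\section{Chern-Connes pairing for small operator ideals}

We first apply these estimates on an arbitrary smooth connected affine variety~$X$. Fix a
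smooth function $\rho:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$.

\begin{theorem}\label{weight}
Let $x\in K_0(\OO(X)\otimes\I)$ and $n,k\geq1$. Suppose that $\ch_n(\ind x)$ does not lie
in $W_{2n+k-1}H^{2n}(X)$. Then $\G_{k/2}\subseteq\I$ if $n\leq2$, and
$\G_{k/(2n)}\subseteq\I$ if $n\geq3$.
\end{theorem}
\begin{proof}
As $X$ is affine and $H^{2n}(X)\neq0$, its dimension $m$ is at least~$2n$. Choose
Hermitian metrics for which the canonical sections $\sigma_i$ of $\OO(D_i)$ have norm
less than~$1$, and put $\tau_i=-\log|\sigma_i|^2$. The forms $\eta_i=\ddb\tau_i$ extend
smoothly to~$\bar X$. Write $X(R)$ for the compact set $\{\max_i\tau_i\leq R\}$.

Take $h$, $U_t$, $p$ and $N=N_h(t)$ from Lemma~\ref{trunc}. The functions $f_a$ have
poles of finite order along~$D$. So for a small fixed $c$ and $T=ct$ we have
$X(2^{m+2}T)\subset U_t$ when $t$ is large. Choose a smooth compact domain
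$\Omega\subset X(2^{m+2}T)$ containing $X(2^{m+1}T)$ in its interior, and put
$\chi_j=\prod_i\rho(\tau_i/2^jT)$.

\emph{The metric:} Let $\omega_0$ be a K\"ahler form on $\bar X$, and set
\[
\omega=A\omega_0+\ddb\sum_i\frac{\tau_i^2}{2T}
=A\omega_0+\sum_i\frac{\tau_i}T\,\eta_i+\frac1T\sum_ii\partial\tau_i\wedge\db\tau_i .
\]
The functions $\tau_i/T$ are bounded on~$\Omega$. For a large constant $A$, the form
$\omega$ is therefore K\"ahler on $\Omega$, and comparable, uniformly in $T$, with
$\omega_0+T^{-1}\sum_ii\partial\tau_i\wedge\db\tau_i$. In this metric
$|d\tau_i|\leq CT^{1/2}$, and every fixed smooth form on $\bar X$ is uniformly bounded.
Hence (\ref{cut}) holds with $\kappa=C/T$.

The volume of $\Omega$ is bounded. Indeed, in a chart where the components of $D$ are
coordinate hyperplanes, $\omega\leq C\sum_j\mu_j\,i\,dz_j\wedge d\bar z_j$. Here
$\mu_j=1+T^{-1}|z_j|^{-2}$ if $z_j$ defines a component of $D$, and $\mu_j=1$ otherwise.
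In the first case $|z_j|\geq e^{-CT}$ on $\Omega$, so $\mu_j$ has bounded integral.

Thus $\kappa t$ and $\int_\Omega\omega^m$ are both bounded. Using Theorem~\ref{energy}
for $n=2$ and Proposition~\ref{bezout} otherwise, we represent $\ch_n(\ind x)$ on
$\Omega$ by a closed form $\Theta$ with
\begin{equation}\label{mass}
\int_{X(2T)}|\Theta|\,\omega^m\leq CN^\nu,\qquad
\nu=\begin{cases}1&\text{for }n\leq2,\\ n&\text{for }n\geq3.\end{cases}
\end{equation}

\emph{The test forms:} Put $\rho_i=\rho(\tau_i/T)$. To a cochain $\psi$ of the complex
(\ref{cech}) associate, for large $T$, the form
\[
\Psi_T(\psi)=\sum_{I=\{i_1<\dots<i_l\}}\Bigl(\prod_{j\notin I}\rho_j\Bigr)\,
d\rho_{i_1}\wedge\dots\wedge d\rho_{i_l}\wedge\psi_I .
\]
This is well defined, because the support of the $I$-th term shrinks to $D_I$ as
$T\to\infty$. The form $\Psi_T(\psi)$ is supported in $X(2T)$, and the Leibniz rule gives
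$d\Psi_T(\psi)=\Psi_T(\delta\psi)$. Furthermore, $\Psi_T$ fixes any given compactly
supported form on $X$ once $T$ is large. Every cocycle $\psi$ is cohomologous to such a
form, so $\Psi_T(\psi)$ represents the class of~$\psi$.

Now let $\psi$ be a cocycle of degree $2m-2n$ with $\psi_I=0$ for $|I|<k$. Since
$|d\rho_i|\leq CT^{-1/2}$, we have $|\Psi_T(\psi)|\leq CT^{-k/2}$. By (\ref{mass}),
\[
|\langle\ch_n(\ind x),[\psi]\rangle|=\Bigl|\int\Theta\wedge\Psi_T(\psi)\Bigr|
\leq C\,N_h(t)^\nu\,t^{-k/2}
\]
for all large~$t$. The left-hand side does not depend on $t$, and by assumption it is
non-zero for some such~$\psi$. Lemma~\ref{liminf} gives $\G_{k/(2\nu)}\subseteq\I$.
\end{proof}

In the opposite direction, we construct Bott classes from a pair of operators
$f(x)$, $f(-i\,d/dx)$, of the kind studied in \cite{K}. We use the trace formula of
Helton-Howe and Carey-Pincus \cite{HH,CP}. It says that, for bounded self-adjoint $a,b$
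with trace class commutator, $2\pi i\Tr[a,b]$ is the integral over $\C$ of an integrable
function. Off the essential spectrum of $a+ib$, this function is, up to an overall sign,
the Fredholm index of $a+ib-\lambda$.

\begin{prop}\label{bott}
For every $n\geq1$, the group $K_{-2n}(\G_n)$ contains a Bott class.
\end{prop}
\begin{proof}
The index respects external products, and $\G_1^{\otimes n}\subseteq\G_n$. So it suffices
to treat $n=1$. On $L^2(\R)$ consider the self-adjoint contractions
\[
a=\erf(x),\qquad b=\erf(-i\,d/dx),\qquad\text{where}\quad
\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-\xi^2}d\xi .
\]

\emph{The relations modulo $\G_1$:} Suppose that an integral kernel $k(x,y)$ is entire in
$x$ and satisfies
\begin{equation}\label{gauss}
|k(x,y)|\leq Ce^{-c(x^2+y^2)}\ \ (x,y\in\R),\qquad
|k(x,y)|\leq Ce^{C|x|^2}\ \ (x\in\C,\ y\in\R).
\end{equation}
Cut it down to the square $|x|,|y|\leq\sqrt t$, and replace it there by its Taylor
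polynomial in $x$ of degree $\lceil Mt\rceil$. For a large constant $M$, Cauchy's estimate
on $|x|=2\sqrt t$ shows that the total Hilbert-Schmidt error is $O(e^{-c't})$ with $c'>0$.
The new operator has rank $O(t)$. Hence $k$ defines an element of~$\G_1$.

The Fourier transform shows that $[a,b]$ has the kernel
\[
\frac i\pi\,\frac{\erf x-\erf y}{x-y}\,e^{-(x-y)^2/4}
=\frac{2i}{\pi^{3/2}}\int_0^1e^{-(\sigma x+(1-\sigma)y)^2-(x-y)^2/4}\,d\sigma .
\]
This satisfies (\ref{gauss}), and integration over the diagonal gives $\Tr[a,b]=2i/\pi$.

Next put $\phi=1-\erf^2$. For $\re z\geq0$ we have $|1-\erf z|\leq|e^{-z^2}|$. Since
$\phi$ is even, it follows that $|\phi(z)|\leq3e^{-(\re z)^2+2(\im z)^2}$ everywhere.
Shifting the contour, we see that the inverse Fourier transform obeys
$|\check\phi(z)|\leq Ce^{-(\re z)^2/8+(\im z)^2/4}$. So the kernel
$\phi(x)\check\phi(x-y)$ of $(1-a^2)(1-b^2)$ also satisfies (\ref{gauss}). We obtain a
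homomorphism
\[
R=\C[u,v]/\bigl((1-u^2)(1-v^2)\bigr)\longrightarrow\B/\G_1,\qquad
u\mapsto a,\quad v\mapsto b .
\]
Modulo $\K$, it factors through a $*$-homomorphism $C(S)\to\B/\K$, where $S$ is the
boundary of the square $[-1,1]^2$. The square has area $4$ and $|2\pi i\Tr[a,b]|=4$. By
the trace formula, $a+ib$ has index~$\pm1$.

\emph{The class:} The spectrum of $R$ is a cycle of four lines. Glue the trivial line
bundles on these lines by $z$ at one corner and by $1$ at the other three. By Milnor
patching, this is a projective $R[z^{\pm1}]$-module $L$, given by an idempotent
matrix~$f$. The matrix $V=wf+1-f$ is invertible over $R[z^{\pm1},w^{\pm1}]$. Let $\beta$
be the image of its class under
\[
K_1(R[\Z^2])\longrightarrow K_1((\B/\G_1)[\Z^2])
\stackrel{\partial}{\longrightarrow}K_0(\G_1[\Z^2]).
\]
Over $S\times\TT$, the bundle $L$ has Chern number~$\pm1$. Hence
$[V]=[w]\pm[u+iv][z][w]$ in $K^1(S\times\TT^2)$. By naturality, $\ind\beta$ is the image
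of this class under the index map of the extension of $C(S)$ by $\K$, tensored with
$C(\TT^2)$. That map is $K^0(\TT^2)$-linear, kills $[w]$, and sends $[u+iv]$ to~$\pm1$.
Thus $\ind\beta=\pm[z][w]$ and $c_1(\beta)=\pm1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\I$ be an operator ideal.
\begin{enumerate}
\item For $n=1,2$, the following are equivalent: $c_n:K_{-2n}(\I)\to\Z$ is non-zero;
$c_n$ is onto; $\I$ contains $\diag(\exp(-j^{1/n}))$.
\item For $n\geq3$, the map $c_n$ is zero if $\G_2\not\subseteq\I$, and onto if
$\G_n\subseteq\I$.
\end{enumerate}
\end{theorem}
\begin{proof}
All the surjectivity statements follow from Proposition~\ref{bott}. Put $m=2n$ and
$X=(\C^\times)^m$, and let $x\in K_0(\I[\Z^m])$ satisfy $c_n(x)\neq0$.

\emph{Case $n\leq2$:} The group $H^{2n}(X)$ is pure of weight~$4n$.
Theorem~\ref{weight} with $k=2n$ gives $\G_n\subseteq\I$.

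\emph{Case $n\geq3$:} Use the flat metric in the coordinates $w_j=\log z_j$, and take
$h$, $p$ and $N=N_h(t)$ from Lemma~\ref{trunc}. For $T=ct$ with $c$ small, $U_t$ contains
$\Omega=\{|\re w|\leq2^{m+2}T\}$. The functions $\chi_j=\rho(|\re w|/2^jT)$ satisfy
(\ref{cut}) with $\kappa=CT^{-2}$, and $\Omega$ has volume $CT^m$. By
Theorem~\ref{energy},
\begin{equation}\label{flat}
T^{-m}\int_{|\re w|\leq2T}|F_E|^2\leq CNt^{-2}.
\end{equation}
Averaging over $|\xi|\leq T$, we find $\xi\in\R^m$ with
$\int_{|\re w-\xi|\leq1}|F_E|^2\leq CNt^{-2}$.

Suppose that $\G_2\not\subseteq\I$. By Lemma~\ref{liminf}, the ratio $N/t^2$ tends to zero
along a sequence $t\to\infty$. For these $t$, Lemma~\ref{small} gives
$|F_E|^2\leq CNt^{-2}$ at every point of the torus $\{\re w=\xi\}$. This torus is
homologous to~$\TT^m$. As $n\geq2$, H\"older's inequality gives
$|\ch_n(E)|\leq C|F_E|^n$, with $C$ independent of the rank. Hence
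$|c_n(x)|\leq C(N/t^2)^{n/2}\to0$, a contradiction.
\end{proof}

\begin{remark}
For $n\leq2$ and even $k\leq2n$, the exponent in Theorem~\ref{weight} is optimal. The
Bott classes show this for $k=2n$. For $n=k=2$, multiply $\beta$ by the reduced class of
the Hopf line bundle on the complex 2-sphere. The product has coefficients in $\G_1$, and
its second Chern character is non-zero of weight~$6$. We do not know whether the exponent
is optimal for odd~$k$. We expect the first part of Theorem~\ref{main} to hold for all
$n$, but our proof relies on (\ref{hr}), which is special to~$\ch_2$.
\end{remark}

The theorem shows that the periodicity known for sub-harmonic ideals can break off after
a single step.

\begin{corollary}
Let $1\leq\alpha<2$. The comparison map $K_{-2n}(\G_\alpha)\to\Z$ is onto for $n=1$ and
zero for every $n\geq2$. In particular, this holds for the ideal $\G_1$ of the standard
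quantum sphere.
\end{corollary}

Finally, our estimates have a finite-dimensional form. In the language of band theory, it
gives the number of orbitals needed for a nearly flat four-dimensional Chern band of
finite range.

\begin{corollary}
For all $d$ and $M$ there are $C$ and $\epsilon_1>0$ with the following property. Let $y$
be an $N\times N$ matrix of Laurent polynomials of degree at most $d$ in four variables,
with $\|y\|\leq M$ and $\|y^2-y\|\leq\epsilon\leq\epsilon_1$ on~$\TT^4$. Then
\[
\Bigl|\int_{\TT^4}\ch_2(\pi(y))\Bigr|\leq\frac{CN}{\log^2(1/\epsilon)} .
\]
Conversely, for suitable fixed $d$ and $M$, the value $1$ is attained for all small
$\epsilon$ with $N=O(\log^2(1/\epsilon))$.
\end{corollary}
\begin{proof}
Put $t=\log(1/\epsilon)$. The coefficients of $y$ and of $y^2-y$ are bounded by $M$ and
$\epsilon$ respectively. So, for $c$ small and $t$ large, $p=\pi(y)$ is defined and has
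norm at most $e^t$ on $\{|\re w|\leq ct\}$. Thus (\ref{flat}) holds with $m=4$ and $T$ a
small multiple of~$t$. For every $\xi$ with $|\xi|\leq2T$, the Chern number is bounded by
$C\int_{\re w=\xi}|F_E|^2$. Averaging over $\xi$ gives the inequality. For the converse,
take the matrices $QyQ$ in the proof of Lemma~\ref{trunc}, applied to a Bott class
over~$\G_2$. They have size $O(t^2)$, and on $\TT^4$ they are idempotent up
to~$O(e^{-t})$.
\end{proof}

\end{document}
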